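\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Fbar}{\overline{\mathbb F}_N}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short windows: an elementary proof]
{The variance in short windows for the quantum cat map:
An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg, Rosenzweig and Rudnick found the variance of a sum of
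matrix elements of the quantum cat map over a short random window of
eigenphases. We give a short, self-contained proof of their theorem,
with the same error term and the same range of windows. It uses
neither a formula for the quantum propagator, nor class field theory,
nor the Riemann Hypothesis for curves. The character sum at the heart
of the problem is bounded, for split and inert primes at once, by a
squaring identity and a count of the roots of one polynomial.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Feingold and Peres \cite{FP} predicted that in a generic chaotic
system the variance of the diagonal matrix elements of an observable
is governed by its classical autocorrelation. The cat map is one of
the few systems where this can be tested rigorously. Kurlberg and
Rudnick \cite{KR-annals} showed that for its Hecke eigenfunctions the
autocorrelation is replaced by an arithmetic quantity. Kurlberg,
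Rosenzweig and Rudnick \cite{KRR} then proved that the same quantity
governs sums of matrix elements over short spectral windows, and
Rosenzweig \cite{Ros} went on to study the third moment of these
sums. Our purpose is to prove the theorem of \cite{KRR} from first
principles.

\subsection{The quantum cat map}
Fix a hyperbolic matrix $A\in SL_2(\Z)$ with $A\equiv I \bmod 2$,
acting on $\TT^2=\R^2/\Z^2$. Throughout, $N$ is a prime not dividing
the even integer $(\tr A)^2-4$, and $\ord(A,N)$ is the order of $A$
modulo $N$. We write $e(z)=e^{2\pi iz}$ and treat frequencies as row
vectors.

An observable $f(x)=\sum_{k\in\Z^2}\widehat f(k)e(kx)$ in
$C^\infty(\TT^2)$ acts on $\HN=L^2(\Z/N\Z)$ by
$\OPN(f)=\sum_k\widehat f(k)T_N(k)$, where
$$
T_N(k)\phi(y)=e\left(\frac{k_1k_2}{2N}+\frac{k_2y}{N}\right)\phi(y+k_1)\;.
$$
The quantum cat map \cite{HB,KR1} is a unitary operator $U$ on $\HN$,
defined up to a phase by Egorov's identity
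\begin{equation}\label{egorov}
U^{-1}\OPN(f)U=\OPN(f\circ A)\qquad\text{for all } f\;.
\end{equation}
Choose an orthonormal basis $\phi_1,\dots,\phi_N$ with
$U\phi_j=e(\theta_j)\phi_j$.

Let $h\geq0$ be an even function supported in $[-\frac12,\frac12]$,
with $\int h^2=1$. For $L\geq 1$, the window of length $1/L$ on the
circle is $h_L(\theta)=\sum_{m\in\Z}h(L(\theta-m))$; it satisfies
$\int_0^1h_L^2=1/L$. The random variable to be studied is
$$
P(\theta)=\sum_{j=1}^N h_L(\theta-\theta_j)
\langle\OPN(f)\phi_j,\phi_j\rangle\;,
$$
with $\theta$ uniform in $[0,1]$. Finally, put
$\omega(m,n)=m_1n_2-m_2n_1$, $Q(k)=\omega(k,kA)$ and
$$
c_k=(-1)^{k_1k_2}\widehat f(k)\;,\qquad
C_{arith}(f)=\sum_{\substack{k,k'\in\Z^2\\ Q(k)=Q(k')}}
c_k\overline{c_{k'}}\;.
$$

\subsection{Results}
\begin{thm}[Kurlberg, Rosenzweig and Rudnick]\label{main thm}
Let $f\in C^\infty(\TT^2)$ have mean zero. If $L<2\ord(A,N)$, then
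$$
\Var(P)=\frac{C_{arith}(f)}{L}+O\left(\frac{\sqrt N}{L^2}\right)\;,
$$
with an implied constant depending only on $A$ and $f$.
\end{thm}

In \cite{KRR} this is stated along primes with
$\ord(A,N)/\sqrt N\to\infty$. That assumption leaves room for the
main term to dominate, but is not needed for the estimate
itself.\footnote{The condition $L\geq1$ is implicit in \cite{KRR}.
For $0<L<1$ the estimate is trivial: one has $\int_0^1h_L^2\leq2/L^2$,
and the traces in \eqref{varexp} are bounded by
\S\ref{sec:computing}, so $\Var(P)$ and the main term are both
$O(L^{-2})$.}

\subsection{About the proof}
We keep the outline of \cite{KRR}: expand in Fourier series, take the
main term from the pairs with $Q(k)=Q(k')$, and complete the
remaining sums using $h\geq0$. The work in that paper lies in two
inputs, and it is their proofs that we replace.

The first is a formula for $\tr\{T_N(k)U^t\}$, obtained there from
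Kelmer's formula for the propagator \cite{Kelmer} and a study of the
quadratic forms preserved by $A$. We get it from \eqref{egorov} by a
single conjugation, a device familiar from the character theory of
the Weil representation (cf.\ \cite{Howe}).

The second, and the real difficulty, is a square-root bound for a
mixed character sum (Proposition~\ref{prop:sum}). For split primes,
\cite{KRR} quotes Weil \cite{Weil}. For inert primes, Gurevich and
Hadani \cite{GH} use Deligne's theorem, while \cite{KRR} constructs
id\`ele class characters and applies class field theory and the
Riemann Hypothesis for curves. Sums of the inert type were also
bounded by Perel'muter and Shparlinski \cite{PS} and recently in
\cite{MKKB}, again through the Riemann Hypothesis for curves.

Here we follow the sum along the fields of order
$q=N,N^2,N^4,\dots$. Let $\alpha_q$ be its absolute value divided by
$\sqrt q$. Squaring the sum shows that
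$\alpha_{q^2}\geq\alpha_q^2-2$, so $\alpha_N>2$ would force
$\alpha_q\to\infty$. It is therefore enough to bound $\alpha_q$ by a
constant which may depend on $N$ in any way, and this takes only a
few lines of linear algebra.

Both steps have classical sources. The squaring identity is the
quadratic case of the argument of Davenport and Hasse \cite{DH}; see
Carlitz \cite{Carlitz} for Kloosterman sums. The linear algebra is
Stepanov's method \cite{Stepanov} in Bombieri's derivative-free form
\cite{Bombieri}, with the field trace cut into two halves as in
Schmidt \cite[Chapter II]{Schmidt}. Kopparty \cite{Kop1,Kop2} gives
related elementary arguments for polynomial phases. Our phase has a
simple pole, which makes the nonvanishing of the auxiliary polynomial
immediate, and the squaring identity takes the place of the theory of
$L$-functions. None of the results just mentioned is assumed below.

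\section{Prerequisites on the cat map}

\subsection{The eigenvalues of $A$ modulo $N$}\label{sec:eigen}
Let $\lambda^{\pm1}\in\Fbar$ be the eigenvalues of $A$ modulo $N$.
They are distinct, since $(\lambda-\lambda^{-1})^2=(\tr A)^2-4$, so
$\lambda$ has order $r:=\ord(A,N)$. The Frobenius map permutes them,
so $\lambda^N=\lambda^{\eps}$ with $\eps=1$ (the split case) or
$\eps=-1$ (the inert case). Set
$$
H=\{x\in\Fbar^{\times}: x^N=x^\eps\}\;,\qquad
\kappa=\frac1{\lambda-\lambda^{-1}}\;.
$$
Then $H$ is a group of order $N-\eps$ containing $\lambda$, and
$\kappa^N=\eps\kappa$. For $1\neq x\in H$ the element
$\kappa\frac{x+1}{x-1}$ lies in $\FF_N$, because Frobenius multiplies
each of its two factors by $\eps$.

\subsection{Translation operators}
Let $\psi(a)=e\bigl(\frac{N+1}{2}\cdot\frac aN\bigr)$, a nontrivial
additive character of $\FF_N$, and let $W(n)=(-1)^{n_1n_2}T_N(n)$.
Thus $\OPN(f)=\sum_kc_kW(k)$ and
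$$
W(n)\phi(y)=\psi(n_1n_2+2n_2y)\,\phi(y+n_1)\;.
$$
We read off that $W(n)$ depends only on $n\bmod N$, that it has trace
zero unless $n\equiv0$, and that
$$
W(m)W(n)=\psi(\omega(m,n))\,W(m+n)\;.
$$
Hence the $N^2$ operators $W(n)/\sqrt N$, $n\in\FF_N^2$, form an
orthonormal basis of $\operatorname{End}(\HN)$ for the
Hilbert--Schmidt product. Since $nA\equiv n\bmod2$, Egorov's identity
becomes $W(n)U=UW(nA)$.

\subsection{A formula for the traces}
\begin{lem}\label{lem:trace}
If $r\mid t$ then $U^t$ is a scalar. Otherwise $|\tr U^t|=1$ and
$$
\tr\{W(k)U^t\}=
\psi\left(Q(k)\,\kappa\,\frac{\lambda^t+1}{\lambda^t-1}\right)\tr U^t\;.
$$
\end{lem}

\begin{proof}
If $r\mid t$, then $U^t$ commutes with every $W(n)$, hence with every
operator. Otherwise put $x=\lambda^t\neq1$ and work modulo $N$. The
matrix $A^t-I$ is invertible, so $k=n(A^t-I)$ for some
$n\in\FF_N^2$. Conjugating $U^t$ by $W(n)$ gives
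$$
\tr U^t=\tr\{U^tW(nA^t)W(-n)\}=\psi(\omega(n,nA^t))\tr\{W(k)U^t\}\;.
$$
Diagonalizing $A$ shows that $A^t-\kappa(x-x^{-1})A$ is a scalar
matrix, so $\omega(n,nA^t)=\kappa(x-x^{-1})Q(n)$. Since $A^t-I$
commutes with $A$, we also have
$Q(k)=\det(A^t-I)Q(n)=(x-1)(x^{-1}-1)Q(n)$. Therefore
$\omega(n,nA^t)=-Q(k)\kappa\frac{x+1}{x-1}$, which proves the
formula. Finally, by Parseval's identity in
$\operatorname{End}(\HN)$,
\[
N^2|\tr U^t|^2=\sum_{k\in\FF_N^2}|\tr\{W(k)U^t\}|^2
=N\tr\{U^{-t}U^t\}=N^2\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main thm}}

\subsection{The variance as a sum of traces}
The Fourier coefficients $\widehat{h_L}(t)$ are real and even in $t$.
Put $w(t)=\widehat{h_L}(t)^2\geq0$. The $t$-th Fourier coefficient of
$P$ is $\widehat{h_L}(t)\tr\{\OPN(f)U^{-t}\}$, so
\begin{equation}\label{varexp}
\Var(P)=\sum_{t\neq0}w(t)\,|\tr\{\OPN(f)U^t\}|^2\;.
\end{equation}
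The continuous function
$$
K(\theta):=\sum_{t\in\Z}w(t)e(t\theta)=(h_L*h_L)(\theta)
$$
satisfies $0\leq K\leq K(0)=1/L$, and vanishes at distance more than
$1/L$ from $\Z$. As $L<2r$, it follows that
\begin{equation}\label{weights}
\sum_{r\mid t}w(t)=\frac1r\sum_{j\bmod r}K\left(\frac jr\right)
\leq\frac1{rL}\left(1+\frac{2r}L\right)\leq\frac4{L^2}\;.
\end{equation}

\subsection{Inserting the trace formula}\label{sec:computing}
When $r\mid t$, Lemma~\ref{lem:trace} and $c_0=0$ give
$$
|\tr\{\OPN(f)U^t\}|=|\tr\OPN(f)|\leq N\sum_{k\in N\Z^2}|c_k|
\leq\sum_{k\in\Z^2}|k||c_k|=O(1)\;.
$$
By \eqref{weights}, these $t$ contribute $O(L^{-2})$ to
\eqref{varexp}. For the other $t$, the lemma gives
$$
|\tr\{\OPN(f)U^t\}|=\left|\sum_k c_k\,
\psi\left(Q(k)\,\kappa\,\frac{\lambda^t+1}{\lambda^t-1}\right)\right|\;.
$$
All sums converge absolutely, and opening the square yields
\begin{equation}\label{double sum}
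\Var(P)=\sum_{k,k'}c_k\overline{c_{k'}}\,S\bigl(Q(k)-Q(k')\bigr)
+O(L^{-2})\;,
\end{equation}
where
$$
S(m)=\sum_{r\nmid t}w(t)\,
\psi\left(m\kappa\,\frac{\lambda^t+1}{\lambda^t-1}\right)\;.
$$

\subsection{Diagonal terms}
From $K(0)=1/L$ and \eqref{weights} we get $S(0)=1/L+O(L^{-2})$. The
part of \eqref{double sum} with $Q(k)=Q(k')$ is therefore
$C_{arith}(f)/L+O(L^{-2})$.

\subsection{Off-diagonal terms}
The following bound is proved in the appendix.

\begin{prop}\label{prop:sum}
Let $\delta\in\Fbar^\times$ satisfy $\delta^N=\eps\delta$, and let
$\chi$ be any character of $H$. Then the sum
$$
E(\chi)=\sum_{1\neq x\in H}\chi(x)\,
\psi\left(\delta\,\frac{x+1}{x-1}\right)
$$
satisfies $|E(\chi)|\leq2\sqrt N$.
\end{prop}

Suppose that $N\nmid m$ and take $\delta=m\kappa$. Fourier inversion
on $H$ gives
$$
S(m)=\frac1{|H|}\sum_{\chi}E(\chi)\sum_{t\in\Z}w(t)\chi(\lambda)^{-t}\;.
$$
The inner sum is a value of $K$, hence non-negative, and its average
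over $\chi$ is $\sum_{r\mid t}w(t)$. So $|S(m)|\leq8\sqrt N/L^2$ by
\eqref{weights}.

If instead $m$ is a nonzero multiple of $N$, then
$L<2(N+1)\leq4|m|$, and so $|S(m)|\leq1/L\leq4|m|/L^2$.

Thus $|S(m)|\leq8|m|\sqrt N/L^2$ for every $m\neq0$. The part of
\eqref{double sum} with $Q(k)\neq Q(k')$ is then at most
$$
\frac{8\sqrt N}{L^2}\sum_{k,k'}|c_kc_{k'}|\,|Q(k)-Q(k')|
$$
in absolute value. This series converges because $f$ is smooth, and
Theorem~\ref{main thm} follows. \qed

\appendix
\section{An elementary bound for the character sum}

\subsection{Squaring the sum}
Let $q$ run through $N,N^2,N^4,\dots$. Put $\eps_N=\eps$ and
$\eps_q=1$ for $q>N$, so that always $\delta^q=\eps_q\delta$. Let
$H_q=\{x\in\Fbar^\times:x^q=x^{\eps_q}\}$; thus $H_N=H$, and
$H_q=\FF_q^\times$ for $q>N$. The substitution
$u=\delta\frac{x+1}{x-1}$ is inverted by
$x=\rho(u):=\frac{u+\delta}{u-\delta}$, and
\begin{equation}\label{rho}
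\rho(u)^{q}=\rho(u^q)^{\eps_q}\;.
\end{equation}
Hence $\rho$ maps $\FF_q\setminus\{\pm\delta\}$ bijectively onto
$H_q\setminus\{1\}$.

Let $\psi_q=\psi\circ\Tr_{\FF_q/\FF_N}$, and define characters
$\chi_q$ of $H_q$ by
$$
\chi_N=\chi\;,\qquad \chi_{q^2}(x)=\chi_q(x^{1+\eps_qq})\;.
$$
This makes sense because $(1+\eps_qq)(q-\eps_q)=\pm(q^2-1)$. Set
$$
E_q=\sum_{1\neq x\in H_q}\chi_q(x)\,
\psi_q\left(\delta\,\frac{x+1}{x-1}\right)
=\sum_{u\in\FF_q\setminus\{\pm\delta\}}\chi_q(\rho(u))\,\psi_q(u)\;,
$$
so that $E_N=E(\chi)$.

\begin{lem}\label{lem:square}
We have $|E_q^2+E_{q^2}|\leq2q$.
\end{lem}

\begin{proof}
Both $E_q^2$ and $E_{q^2}$ are sums of
$\chi_q(\rho(u)\rho(v))\,\psi_q(u+v)$ over ordered pairs with
$u,v\neq\pm\delta$. In the first, $u,v\in\FF_q$. In the second, by
\eqref{rho}, $u\in\FF_{q^2}$ and $v=u^q$. Each monic quadratic over
$\FF_q$ with no root at $\pm\delta$ occurs as $(X-u)(X-v)$ exactly
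twice: twice in the first sum if it has distinct roots in $\FF_q$,
twice in the second if it is irreducible, and once in each if it is a
square.

Parametrize the quadratics by $s=u+v$ and $y=uv+\delta^2$. Then
$(u\pm\delta)(v\pm\delta)=y\pm\delta s$, so
$$
E_q^2+E_{q^2}=2\sum_{s\in\FF_q}\psi_q(s)
\sum_{\substack{y\in\FF_q\\ y\neq\pm\delta s}}
\chi_q\left(\frac{y+\delta s}{y-\delta s}\right)\;.
$$
For $s=0$ the inner sum is $q-1$. For $s\neq0$ the fraction is
$\rho(y/s)$, so the inner sum is $\sigma-1$, where
$\sigma=\sum_{x\in H_q}\chi_q(x)$. The total is $2(q-\sigma)$, and
$\sigma$ is either $0$ or $q-\eps_q$.
\end{proof}

\subsection{An auxiliary polynomial}
\begin{lem}\label{lem:count}
Let $g_1,g_2\in\FF_{q^2}[X]$ have degree at most $d$, and suppose
that $R=g_1/g_2$ has a simple pole at some $\xi\in\Fbar$. Then
$$
\Biggl|\sum_{\substack{z\in\FF_{q^2}\\ g_2(z)\neq0}}
\psi_{q^2}(R(z))\Biggr|\leq2dNq+d\;.
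$$
\end{lem}

\begin{proof}
For $a\in\FF_N$, let $n_a$ be the number of $z$ in the sum with
$\Tr_{\FF_{q^2}/\FF_N}R(z)=a$. It suffices to show that
\begin{equation}\label{count}
n_a\leq M:=q^2/N+2dq\;.
\end{equation}
Indeed, the sum equals $-\sum_a(M-n_a)\psi(a)$, so it is then at most
$\sum_a(M-n_a)\leq NM-(q^2-d)$ in absolute value.

Put $\ell=q/N$ and $F=R+R^N+R^{N^2}+\dots+R^{\ell}$. Then $F$ has a
pole of order exactly $\ell$ at $\xi$, and $g_2^\ell F$ is a
polynomial of degree at most $d\ell$. Let a tilde denote raising all
coefficients to the $q$-th power. The trace of $R(z)$ is
$F(z)+F(z)^q$, so every $z$ counted by $n_a$ satisfies
\begin{equation}\label{halves}
(z^q)^q=z\;,\qquad a-\widetilde F(z^q)=F(z)\;.
\end{equation}

There is a nonzero $\Phi\in\Fbar[X,Y,Z]$ with $\deg_X\Phi<\ell$,
$\deg_Y\Phi<\ell+d$ and $\deg_Z\Phi<N$ such that, identically in $Y$,
\begin{equation}\label{relation}
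\Phi\bigl(Y^q,\,Y,\,a-\widetilde F(Y)\bigr)=0\;.
\end{equation}
To see this, note that $\Phi$ has $q(\ell+d)$ coefficients. After
multiplication by $\widetilde g_2^{\,q-\ell}$, the left side of
\eqref{relation} is a polynomial of degree at most
$q(\ell-1)+(\ell+d-1)+d(q-\ell)$. Its vanishing thus amounts to at
most $q(\ell+d)-(q-\ell)-d(\ell-1)$ homogeneous linear equations,
fewer than the number of unknowns.

Now consider the rational function
$$
\Psi(X)=\Phi\bigl(X,\,X^q,\,F(X)\bigr)\;.
$$
Setting $Y=z^q$ in \eqref{relation} and using \eqref{halves}, we see
that $\Psi$ vanishes at every $z$ counted by $n_a$. But $\Psi\neq0$.
Indeed, expand $\Phi$ in the monomials $(X-\xi)^i(Y-\xi^q)^jZ^k$,
where $0\leq i<\ell$ and $0\leq k<N$. The corresponding terms
$(X-\xi)^{i+qj}F^k$ of $\Psi$ have orders $i+\ell(Nj-k)$ at $\xi$.
These integers are all different, so the terms cannot cancel.

Hence $g_2^{q-\ell}\Psi$ is a nonzero polynomial with at least $n_a$
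roots. Its degree is at most
$(\ell-1)+q(\ell+d-1)+d(q-\ell)\leq M$, which proves \eqref{count}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sum}}
Let $d=|H|=N-\eps$. Then $d$ divides $q^2-1$, and $\chi_{q^2}$ is
trivial on $d$-th powers. Let $b$ run over representatives of the $d$
cosets of the $d$-th powers in $\FF_{q^2}^\times$. Substituting
$x=bz^d$ gives
$$
E_{q^2}=\frac1d\sum_b\chi_{q^2}(b)
\sum_{\substack{z\in\FF_{q^2}^\times\\ bz^d\neq1}}
\psi_{q^2}\left(\delta\,\frac{bz^d+1}{bz^d-1}\right)\;.
$$
Since $N\nmid2d$, each root of $bX^d-1$ is a simple pole of the
phase. Allowing for the missing term $z=0$, Lemma~\ref{lem:count}
gives $|E_{q^2}|\leq2dNq+d+1$. So, with $N$ fixed, the numbers
$\alpha_q=|E_q|/\sqrt q$ are bounded.

On the other hand, $\alpha_{q^2}\geq\alpha_q^2-2$ by
Lemma~\ref{lem:square}. If $\alpha_q>2$, this gives
$$
\alpha_{q^2}-2\geq(\alpha_q+2)(\alpha_q-2)\geq4(\alpha_q-2)\;.
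$$
Thus $\alpha_N>2$ would make the sequence unbounded, and we conclude
that $|E(\chi)|\leq2\sqrt N$. \qed

\begin{remark}
The sum $E_{N^2}$ is always of split type. A reader who grants Weil's
classical bound \cite{Weil} for such sums has $|E_{N^2}|\leq2N$, and
one application of Lemma~\ref{lem:square} gives $|E(\chi)|^2\leq4N$.
That lemma alone therefore replaces the id\`ele class characters of
\cite{KRR}, and the rest of this appendix replaces Weil's theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bombieri}
E.~Bombieri, \emph{Counting points on curves over finite fields
(d'apr\`es S.~A.~Stepanov)}, S\'eminaire Bourbaki, Exp.~430, Lecture
Notes in Math. 383, Springer, 1974, 234--241.

\bibitem{Carlitz}
L.~Carlitz, \emph{Kloosterman sums and finite field extensions},
Acta Arith. \textbf{16} (1969), 179--193.

\bibitem{DH}
H.~Davenport and H.~Hasse, \emph{Die Nullstellen der
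Kongruenzzetafunktionen in gewissen zyklischen F\"allen}, J. Reine
Angew. Math. \textbf{172} (1935), 151--182.

\bibitem{FP}
M.~Feingold and A.~Peres, \emph{Distribution of matrix elements of
chaotic systems}, Phys. Rev. A \textbf{34} (1986), 591--595.

\bibitem{GH}
S.~Gurevich and R.~Hadani, \emph{Proof of the Kurlberg--Rudnick rate
conjecture}, Ann. of Math. (2) \textbf{174} (2011), 1--54.

\bibitem{HB}
J.~H. Hannay and M.~V. Berry, \emph{Quantization of linear maps on a
torus -- Fresnel diffraction by a periodic grating}, Physica D
\textbf{1} (1980), 267--290.

\bibitem{Howe}
R.~Howe, \emph{On the character of Weil's representation}, Trans.
Amer. Math. Soc. \textbf{177} (1973), 287--298.

\bibitem{Kelmer}
D.~Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic
linear maps of the multidimensional torus}, Ann. of Math. (2)
\textbf{171} (2010), 815--879.

\bibitem{Kop1}
S.~Kopparty, \emph{Elementary bounds on character sums with
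polynomial arguments}, lecture notes, Topics in Finite Fields,
Rutgers University, 2019.

\bibitem{Kop2}
S.~Kopparty, \emph{Recovering polynomials over finite fields from
noisy character values}, arXiv:2601.07137.

\bibitem{KRR}
P.~Kurlberg, L.~Rosenzweig and Z.~Rudnick, \emph{Matrix elements for
the quantum cat map: Fluctuations in short windows}, Nonlinearity
\textbf{20} (2007), 2289--2304.

\bibitem{KR1}
P.~Kurlberg and Z.~Rudnick, \emph{Hecke theory and equidistribution
for the quantization of linear maps of the torus}, Duke Math. J.
\textbf{103} (2000), 47--77.

\bibitem{KR-annals}
P.~Kurlberg and Z.~Rudnick, \emph{On the distribution of matrix
elements for the quantum cat map}, Ann. of Math. (2) \textbf{161}
(2005), 489--507.

\bibitem{MKKB}
A.~C. Mazumder, G.~Kapetanakis, S.~Kala and D.~K. Basnet, \emph{An
estimate for incomplete mixed character sums and applications},
arXiv:2603.02118.

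\bibitem{PS}
G.~I. Perel'muter and I.~E. Shparlinski, \emph{The distribution of
primitive roots in finite fields}, Russian Math. Surveys \textbf{45}
(1990), 223--224.

\bibitem{Ros}
L.~Rosenzweig, \emph{On the fluctuations of matrix elements of the
quantum cat map}, arXiv:0909.1410.

\bibitem{Schmidt}
W.~M. Schmidt, \emph{Equations over finite fields: An elementary
approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{Stepanov}
S.~A. Stepanov, \emph{An estimation of Kloosterman sums}, Math.
USSR-Izv. \textbf{5} (1971), 319--336.

\bibitem{Weil}
A.~Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci.
U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
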